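\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newcommand{\p}{\mathbb P}
\renewcommand{\o}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\gd}{\mathrm{good}}
\newcommand{\rat}{\operatorname{RatCurves}^n}
\newcommand{\chow}{\operatorname{Chow}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\IG}{\operatorname{IG}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem*{notation*}{Notation}

\begin{document}

\title[Homogeneous varieties of minimal rational tangents]{Unsplit families with homogeneous varieties of minimal rational tangents}
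\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the members of an unsplit covering family of rational curves through a general point of a projective manifold are parametrized by a minimally polarized homogeneous space $Z$ attached to a long simple root. Unless $Z$ is the adjoint variety of $G_2$, we show that the manifold is generically a bundle of rational homogeneous spaces, and we list the $Z$ that occur. The exception is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a covering family of rational curves on a smooth complex projective variety $X$. One calls $H$ \emph{minimal} when its members through a general point form a proper family, and \emph{unsplit} when all its members do. For $H$ minimal and $x\in X$ general, write $H_x$ for the normalized space of members through $x$. Their tangent directions form the \emph{variety of minimal rational tangents} $\cC_x\subset\p(T_xX)$. The tangent map $H_x\to\cC_x$ is the normalization \cite{Keb,HM04}, and we let $L_x$ be the pullback of $\o(1)$ to $H_x$.

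A basic problem of the theory asks which varieties arise as $\cC_x$, and what they say about $X$. The homogeneous case has received the most attention; see \cite{Hwa}. We say that a rational homogeneous space of Picard number $1$ is of \emph{long root type} if it can be written as $G/P$ with $P$ attached to a long simple root. This leaves out only the symplectic Grassmannians $\IG(k,2n)$ with $1<k<n$, and $F_4/P_3$ and $F_4/P_4$.

\begin{thm}[\cite{Mok,HH}]\label{thm_mok}
Let $S$ be of long root type, and let $X$ be a Fano manifold of Picard number $1$ with a minimal covering family. If, for general $x\in X$, the pair $\cC_x\subset\p(T_xX)$ is projectively equivalent to the corresponding pair for the lines on $S$, then $X\cong S$.
\end{thm}

Here the model $S$ is given in advance, and so is the dimension of $X$. For linear spaces and quadrics, Araujo obtained statements in which only the embedding of $\cC_x$ in its own span is prescribed, and the Picard number is arbitrary.

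\begin{thm}[\cite{Ara06,Ara09}]\label{thm_araujo}
Let $H$ be an unsplit covering family on a smooth projective variety $X$. If the general $\cC_x$ is a linear space (respectively, a quadric of positive dimension in its span), then outside a subset of codimension at least $2$ the variety $X$ is a projective bundle (respectively, a quadric bundle), and $H$ is the family of lines in the fibers.
\end{thm}

Occhetta, Sol\'a Conde and Wi\'sniewski dispensed with the model altogether, at the price of a hypothesis at every point.

\begin{thm}[{\cite[Theorem 1.1]{OSW}}]\label{thm_OSW}
Let $X$ be a Fano manifold of Picard number $1$ with an unsplit covering family. If the evaluation morphism from the universal family to $X$ is smooth and all its fibers are rational homogeneous, then $X$ is rational homogeneous.
\end{thm}

It is not enough that the general fiber be homogeneous, as hyperplane sections of some homogeneous spaces show \cite{BFM}. We prove that for minimally polarized fibers of long root type it is enough, with exactly one exception. We assume nothing about the dimension or the Picard number of $X$, nor about the span of $\cC_x$.

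\begin{mainthm}
Let $Z$ be a rational homogeneous space of long root type other than the five-dimensional adjoint variety $G_2/P_2$. Let $X$ be a smooth complex projective variety with an unsplit covering family $H$ such that $(H_x,L_x)\cong(Z,\o_Z(1))$ for general $x\in X$.

Then $Z$ appears in the table below. Moreover, a dense open subset of $X$ is a fiber bundle whose fiber is the corresponding homogeneous space $S$, and the members of $H$ meeting this open set are the lines in the fibers.
\[
\begin{array}{c|cccccc}
Z&\p^n&Q^n&\Gr(2,n)&\Gr(3,6)&\Gr(3,7)&\Gr(3,8)\\ \hline
S&\p^{n+1}&Q^{n+2}&D_n/P_n&E_6/P_2&E_7/P_2&E_8/P_2
\end{array}
\]
\[
\begin{array}{c|cccccc}
Z&\LG(3,6)&D_5/P_5&D_6/P_6&D_7/P_7&E_6/P_1&E_7/P_7\\ \hline
S&F_4/P_1&E_6/P_1&E_7/P_1&E_8/P_1&E_7/P_7&E_8/P_8
\end{array}
\]
\end{mainthm}

The hypothesis holds whenever $\cC_x$ is, in its span, the minimal embedding of $Z$. Every $Z$ in the table is Hermitian symmetric. Thus, apart from $G_2/P_2$, no minimally embedded non-Hermitian space of long root type is the variety of lines through a general point of a projective manifold. For adjoint varieties the answer is complete in all types.

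\begin{cor}\label{cor_adjoint}
The adjoint variety in $\p(\mathfrak g)$ of a simple Lie algebra $\mathfrak g$ is, in its span, the general variety of minimal rational tangents of an unsplit covering family on some projective manifold if and only if $\mathfrak g$ is of type $A$, $C$ or $G_2$.
\end{cor}

\begin{remarks}\label{rems_intro}
{\bf (1)} For minimal families there is no restriction on $Z$. If $Z$ lies in a hyperplane of $\p^n$, the lines meeting $Z$ give a minimal family on the blowup of $\p^n$ along $Z$, with $\cC_x\cong Z$.

\smallskip\noindent
{\bf (2)} The variety $G_2/P_2$ does occur. It is the variety of lines through a general point of the smooth equivariant compactification of the group $G_2$ with Picard number $1$, which is not homogeneous; see \cite{Ruz,HL24,Liu}.

\smallskip\noindent
{\bf (3)} None of the other conditions on $Z$ can be dropped. General hyperplane sections of $D_{2n}/P_{2n}$, $E_7/P_7$, $\Gr(n,2n)$ and $\LG(n,2n)$, with $n\ge3$, are not homogeneous. Their varieties of lines through a general point are, in this order, $\IG(2,2n)$, $F_4/P_4$, the adjoint variety of $\mathfrak{sl}_n$, and the quadratic Veronese image of $Q^{n-2}$ (compare \cite{BFM}).

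\smallskip\noindent
{\bf (4)} The closest work on homogeneous $\cC_x$ without a homogeneous model is that of Hwang--Li \cite{HL22,HL24} and Liu \cite{Liu}. They assume that $\cC_x$ spans $\p(T_xX)$, and prove local flatness or local symmetry for a short list of varieties, mainly adjoint and subadjoint ones. Their methods are local, and by (1) such methods alone cannot rule out any $Z$.

\smallskip\noindent
{\bf (5)} We do not decide which of the remaining spaces of Picard number $1$, namely $\IG(k,2n)$ with $3\le k<n$ and $F_4/P_3$, occur. Unlike Theorem~\ref{thm_araujo}, our result does not classify the singular fibers in codimension one.
\end{remarks}

The proof verifies the hypothesis of Theorem~\ref{thm_OSW} by moving from a general point along chains of curves. The idea of carrying a structure along a free curve is Mok's \cite{Mok}. We carry the lines contained in $H_x$, and repeat the procedure inside the possibly singular limits of $H_x$. Section~\ref{sec_families} contains two lemmas on unsplit families. In Section~\ref{sec_degenerations} we show that the lines through a single point detect whether such a limit is homogeneous (Theorem~\ref{thm_limit}). The Main Theorem is deduced in Section~\ref{sec_proof}.

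\begin{notation*}
Varieties are irreducible and quasi-projective over $\mathbb C$. Neighborhoods, local sections and local triviality refer to the analytic topology. The points of $\p(V)$ are lines in $V$. For a morphism $f:Y\to B$ we write $Y_b$ for a fiber, $Y^{\sm}$ for the locus where $f$ is smooth, and $T_f$ for the relative tangent bundle there. Simple roots are numbered as in Bourbaki. If $Z$ is rational homogeneous of Picard number $1$, then $\o_Z(1)$ is the ample generator of its Picard group. A \emph{line} on a polarized variety is a rational curve of degree $1$.
\end{notation*}

\section{Unsplit families and their local sections}\label{sec_families}

\begin{defn}\label{def_fibration}
A \emph{fibration} is a surjective projective morphism $f:Y\to B$ with connected fibers, from a normal variety to a smooth one, together with an $f$-ample line bundle $L$. We call it a \emph{N\'eron fibration} if every local holomorphic section of $f$ takes its values in $Y^{\sm}$.

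Suppose that the general fiber is a fixed polarized rational homogeneous space $Z$. A point $b\in B$ is \emph{good} if $f$ is smooth along $Y_b$ and $Y_b\cong Z$ as polarized varieties. Since $H^1(Z,T_Z)=0$ \cite{Bot}, the good points form a dense Zariski open set $B^{\gd}$, over which $f$ is locally trivial.
\end{defn}

A fibration with smooth total space is N\'eron, because $df$ is surjective along any section. The name refers to the use of this fact for weak N\'eron models \cite[Chapter 3]{BLR}. Smoothness of the total space need not pass to universal families of curves, but we shall see that the N\'eron property does.

\begin{say}[{\bf Relative families}]\label{say_families}
We recall some facts from \cite[Chapters I and II]{Kol}. Let $f:Y\to B$ be a fibration. An \emph{unsplit covering family on $Y/B$} is an irreducible component $H$ of $\rat(Y/B)$ which is proper over $B$ and whose members cover $Y$. It comes with a $\p^1$-bundle $p$ and a projective evaluation morphism $\eta$:
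\[
\begin{CD}
U @>\eta>> Y\\
@VpVV @VVfV\\
H @>>> B.
\end{CD}
\]
The varieties $H$ and $U$ are normal, and the morphisms
\begin{equation}\label{eq_finite}
H\to\chow(Y/B),\qquad U\to\chow(Y/B)\times Y
\end{equation}
are finite. Consider a holomorphic map to $H$ or $U$, defined on a manifold outside a nowhere dense analytic subset. By Riemann's extension theorem, it extends as soon as its composition with \eqref{eq_finite} does.

The line bundle $\psi=\omega_{U/H}$ is $\eta$-ample. To see this, let $A$ be $f$-very ample, of degree $e$ on the members of $H$. A complete curve $\Gamma$ in a fiber of $\eta$ gives a ruled surface with a contracted section of self-intersection $-\psi\cdot\Gamma$, and on this surface $A^2=e^2\,\psi\cdot\Gamma$. The left side is, up to a positive constant, the degree of $\Gamma$ in the Chow variety. So on each fiber of $\eta$, the class of $\psi$ is a positive multiple of a finite pullback of an ample class. When $B$ is a point, $Y$ is smooth and $y$ is general, the pair $(U_y,\psi)$ is the pair $(H_y,L_y)$ of the introduction.

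Let $c\in H$, $C=p^{-1}(c)$ and $g=\eta|_C$. We call $c$ \emph{free} if $g(C)\subset Y^{\sm}$ and $g^*T_f$ is globally generated. In that case $H\to B$ is smooth at $c$, all small deformations of $g$ in fibers of $f$ belong to $H$, and $\eta$ is smooth along $C$. Moreover
\[
T_\eta|_C\cong V_c\otimes\o_C(-1),\qquad V_c=H^0\big(C,g^*T_f(-1)\big)\big/H^0\big(C,T_C(-1)\big).
\]
We use this to identify $\p(T_{\eta,u})$ with $\p(V_c)$ for every $u\in C$. The identification depends holomorphically on $c$.
\end{say}

\begin{lemma}\label{lemma_neron}
Let $f:Y\to B$ be a N\'eron fibration, $H$ an unsplit covering family on $Y/B$, and $u\in U$ a point with $\eta(u)\in Y^{\sm}$. The following are equivalent:
\begin{enumerate}
\item some local section of $\eta$ passes through $u$;
\item $p(u)$ is free;
\item $\eta$ is smooth at $u$.
\end{enumerate}
In particular, if the general fiber of $\eta$ is connected, then the restriction of $\eta$ over $Y^{\sm}$, polarized by $\psi$, is a N\'eron fibration.
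\end{lemma}

\begin{proof}
Only (1)$\Rightarrow$(2) needs an argument. Let $\sigma:\Omega\to U$ be a local section through $u$, and put $y_0=\eta(u)$. Pull back the $\p^1$-bundle by $p\circ\sigma$ and trivialize it. This gives a holomorphic map
\[
g:\p^1\times\Omega\to Y,\qquad g(0,y)=y,\qquad f(g(t,y))=f(y).
\]
Choose a local section $s$ of $f$ through $y_0$. For each $t\in\p^1$, the map $b\mapsto g(t,s(b))$ is a local section of $f$, so $g(t,y_0)\in Y^{\sm}$. Differentiating $g$ in the directions of $T_{f,y_0}$ now gives sections of $g(\cdot,y_0)^*T_f$ which span the fiber at $t=0$. A bundle on $\p^1$ with this property is globally generated.

For the last assertion, $Y^{\sm}$ is a smooth variety, so all fibers of $\eta$ over it are connected by Zariski's main theorem.
\end{proof}

A line in $H_x$ sweeps out a plane in $X$; compare \cite{AC}. The next lemma uses the other pencils of lines in that plane.

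\begin{lemma}\label{lemma_planes}
Let $H$ be an unsplit covering family on $Y/B$, let $c\in H$ be free, and let $u,u'\in p^{-1}(c)$. To every morphism
\[
a:\p^1\to U_{\eta(u)},\qquad a(0)=u,\qquad\deg a^*\psi=1,
\]
one can associate a morphism
\[
a':\p^1\to U_{\eta(u')},\qquad a'(0)=u',\qquad\deg a'^*\psi=1,
\]
defined up to reparametrization, such that $da(0)$ and $da'(0)$ span the same subspace of $V_c$. If $(a,u')$ varies holomorphically over a manifold, so does $a'$.
\end{lemma}

\begin{proof}
The pullback of $U\to H$ by $p\circ a$ is a ruled surface. The section given by $a$ has self-intersection $-1$ and is contracted by the map to $Y$. Blowing it down, we obtain a morphism $h$ from $\p^2$ to a fiber of $f$. The fiber over $0$ becomes a line $\ell\subset\p^2$ identified with $p^{-1}(c)$, and $a$ corresponds to the pencil of lines through $u\in\ell$.

The lines of $\p^2$ that are mapped birationally onto free curves form a Zariski open neighborhood of $\ell$ in the dual plane $\check\p^2$. On it we have a morphism to $H$. The cycle $h_*\ell'$ is defined for every line $\ell'$, so this morphism extends to $\check\p^2$ by \eqref{eq_finite}. In the same way we get a morphism $F\to U$ from the flag variety $F\subset\p^2\times\check\p^2$. The induced map $F\to\check\p^2\times_HU$ is finite and birational, hence an isomorphism. So $\psi$ pulls back to $\omega_{F/\check\p^2}$, which has degree $1$ on each fiber of $F\to\p^2$.

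Let $a'$ be the restriction of $F\to U$ to the fiber over $u'\in\ell$. Both $da(0)$ and $da'(0)$ span the image of the one-dimensional space $H^0(\ell,N_{\ell/\p^2}(-1))$ in $V_c$. Each step of the construction can be performed with a manifold of parameters.
\end{proof}

\section{Limits of homogeneous spaces}\label{sec_degenerations}

\begin{say}[{\bf Lines on a space of long root type}]\label{say_lines}
Let $Z=G/P$ be attached to a long simple root $\alpha$. We use the following facts \cite{HM02,LM}. The lines on $Z$ form one $G$-orbit, and any two points of $Z$ are joined by a chain of lines of bounded length. The lines through a point form a compact Hermitian symmetric space $\Sigma$, with one factor for each neighbor $\beta$ of $\alpha$ in the Dynkin diagram. The restriction of $\psi$ to that factor is $-\langle\alpha,\beta^\vee\rangle$ times the ample generator.

A short neighbor occurs only for $B_n/P_{n-1}$, $C_n/P_n$, $F_4/P_2$ and $G_2/P_2$. The corresponding factors are $(\p^1,\o(2))$, $(\p^{n-1},\o(2))$, $(\p^2,\o(2))$ and $(\p^1,\o(3))$. So for $Z\ne G_2/P_2$ we have
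\begin{equation}\label{eq_sigma}
\Sigma=\Sigma'\times\p^j,\qquad \o_\Sigma(1)=\o_{\Sigma'}(1)\boxtimes\o_{\p^j}(2),\qquad j\ge0,
\end{equation}
where $\Sigma'$ is a compact Hermitian symmetric space, possibly a point, which is connected by chains of lines.
\end{say}

We first study N\'eron fibrations with fiber $\Sigma$ which are locally trivial in codimension one. If $w$ lies in a good fiber of such a fibration $\eta$, we denote by $\cD_w\subset\p(T_{\eta,w})$ the set of tangent directions to the lines of that fiber through $w$.

\begin{prop}\label{prop_codim2}
Let $\eta:U\to M$ be a N\'eron fibration, polarized by $\psi$, whose general fiber is a polarized variety $\Sigma$ as in \eqref{eq_sigma}. Let $y\in M$ be a point near which $M\setminus M^{\gd}$ has codimension at least $2$, and let $u\in U_y$ be a point at which $\eta$ is smooth.

Then the sets $\cD_w$ extend to a locally trivial family of subvarieties of $\p(T_\eta)$ over a neighborhood of $u$. If $y$ is not good, there is a morphism $a:\p^1\to U_y$ with
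\[
a(0)=u,\qquad\deg a^*\psi=1,\qquad da(0)\ne0,\qquad[da(0)]\notin\cD_u.
\]
\end{prop}

\begin{proof}
Let $\Omega$ be a small ball around $y$, which we shrink when necessary. Put $\Omega^\circ=\Omega\cap M^{\gd}$. Fix a section $\sigma:\Omega\to U$ through $u$ and a point $o\in\Sigma$.

\smallskip\noindent
\emph{Step 1: a trivialization over $\Omega^\circ$.}
Put $T=T_o\Sigma$. The group of invertible $2$-jets $(\Sigma,o)\to(\Sigma,o)$ is $J=\GL(T)\ltimes J_1$, where $J_1=S^2T^*\otimes T$. Let $A$ be the stabilizer of $o$ in the automorphism group of the polarized variety $\Sigma$, and let $A=A_0\ltimes A_1$ be a Levi decomposition. Since $\Sigma$ is Hermitian symmetric, $A$ embeds in $J$, and its unipotent radical $A_1$ acts trivially on $T$. Thus $A_1\subset J_1$. After changing the splitting of $J$ we may assume $A_0\subset\GL(T)$. Then
\[
J/A=\big(\GL(T)\times(J_1/A_1)\big)/A_0
\]
is an affine variety, because $A_0$ is reductive.

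The invertible $2$-jets $(\Sigma,o)\to(U_{y'},\sigma(y'))$, for $y'\in\Omega$, form a principal $J$-bundle on $\Omega$, which we trivialize. Over $\Omega^\circ$, the jets of polarized isomorphisms reduce its structure group to $A$. This reduction is a holomorphic map $\Omega^\circ\to J/A$. As $J/A$ is affine, the map extends to $\Omega$ by Hartogs' theorem. Lifting it to $J$ near $y$, we obtain an isomorphism of polarized families
\[
\varphi:\Sigma\times\Omega^\circ\longrightarrow\eta^{-1}(\Omega^\circ),\qquad\varphi(o,y')=\sigma(y').
\]

\smallskip\noindent
\emph{Step 2: extension of $\varphi$.}
Choose $m>0$ and sections $s_0,\dots,s_N$ of $\psi^m$ which embed $\eta^{-1}(\Omega)$ in $\p^N\times\Omega$. Trivialize $\sigma^*\psi^m$ on $\Omega$. Restriction to $\{o\}\times\Omega^\circ$ then normalizes an isomorphism of $\varphi^*\psi^m$ with the pullback of $\o_\Sigma(m)$. The $\varphi^*s_i$ become holomorphic maps $\Omega^\circ\to H^0(\Sigma,\o_\Sigma(m))$, and so extend to $\Omega$.

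Let $I\subset\Sigma\times\Omega$ be the common zero set of the extensions. Along $\{o\}\times\Omega$ they are the $\sigma^*s_i$, which have no common zero. Hence $\varphi$ is holomorphic outside $I$, we have $(o,y)\notin I$, and $\varphi(o,y)=u$.

If $(z,y')\notin I$, then $\varphi(z,\cdot)$ is a local section of $\eta$ near $y'$. By the N\'eron property, $\varphi$ maps the complement of $I$ into $U^{\sm}$. It is thus a map between manifolds of the same dimension whose Jacobian can vanish only in codimension at least $2$. Therefore $\varphi$ is a local isomorphism at every point outside $I$. Applied at $(o,y)$, this gives the extension of the $\cD_w$.

\smallskip\noindent
\emph{Step 3: the base locus.}
Let $I_y\subset\Sigma$ be the fiber of $I$ over $y$. If $I_y$ is empty, then after shrinking $\Omega$ the map $\varphi$ is a proper bimeromorphic local isomorphism onto $\eta^{-1}(\Omega)$. It is then an isomorphism, and $y$ is good. Assume from now on that $I_y\ne\emptyset$.

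Let $\gamma\subset\Sigma$ be a smooth rational curve of degree $d$ which meets $I_y$ and is not contained in it. The map $\varphi(\cdot,y)$ extends to a morphism $a:\gamma\to U_y$, which is nonconstant by Step 2. This morphism is defined by sections of $\o_\gamma(m)$ with a common zero, so $m\deg a^*\psi<md$. Consequently
\begin{equation}\label{eq_drop}
1\le\deg a^*\psi<d.
\end{equation}
In particular every line meeting $I_y$ lies in $I_y$. Since $\Sigma'$ is connected by chains of lines, $I_y=\Sigma'\times I'$ for a nonempty subset $I'\subset\p^j$.

Write $o=(o',o'')$, so that $o''\notin I'$. Let $\gamma=\{o'\}\times\ell$, where $\ell$ is the projective line in $\p^j$ joining $o''$ to a point of $I'$, and parametrize $\gamma$ so that $0$ corresponds to $o$. Here $d=2$, so $\deg a^*\psi=1$ by \eqref{eq_drop}. All lines of $\Sigma$ through $o$ lie in $\Sigma'\times\{o''\}$, so none is tangent to $\gamma$. As $\varphi$ is a local isomorphism at $(o,y)$, the morphism $a$ has the required properties.
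\end{proof}

The following recognition theorem for limits is the main step. The fiber $Y_b$ is not assumed to be smooth, irreducible, or of the expected dimension.

\begin{thm}\label{thm_limit}
Let $f:Y\to B$ be a N\'eron fibration with general fiber $(Z,\o_Z(1))$, where $Z\ne G_2/P_2$ is of long root type. Let $H$ be the component of $\rat(Y/B)$ containing the lines of the good fibers, with evaluation $\eta:U\to Y$. If one point of $Y_b\cap Y^{\sm}$ is good for $\eta$, then $b$ is good for $f$.
\end{thm}

\begin{proof}
Effective $1$-cycles of degree $1$ are irreducible and reduced, so $H$ is unsplit. By Lemma~\ref{lemma_neron} and \ref{say_lines}, $\eta$ is a N\'eron fibration over $Y^{\sm}$ with general fiber $\Sigma$ as in \eqref{eq_sigma}. Let $Y^{\gd}\subset Y^{\sm}$ be its good locus. It contains $f^{-1}(B^{\gd})$. Let $H^\circ\subset H$ be the part lying over $B^{\gd}$.

We claim that every member of $H$ which meets $Y^{\gd}$ is contained in it. Let $c\in H$ and $u,u'\in C=p^{-1}(c)$, and suppose that $y=\eta(u)$ is good. By Lemma~\ref{lemma_neron}, $c$ is free. So $y'=\eta(u')$ lies in $Y^{\sm}$, and $\eta$ is smooth at $u'$.

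First, $Y^{\sm}\setminus Y^{\gd}$ has codimension at least $2$ near $y'$. Otherwise it contains a prime divisor $D$ of $Y^{\sm}$ through $y'$. The closure of a component of $\eta^{-1}(D)$ through $u'$ is then a prime divisor $D'\subset U$. It is contained in the proper closed set $p^{-1}(H\setminus H^\circ)$, so it is a component of this set, and is a union of fibers of $p$. Thus $u\in D'$ and $y\in D$, a contradiction.

Proposition~\ref{prop_codim2} therefore applies at $u'$. By Lemma~\ref{lemma_planes}, for $c_1\in H^\circ$ the set $\cD_w\subset\p(V_{c_1})$ does not depend on $w\in p^{-1}(c_1)$. The family $\cD$ is locally trivial near $u$ and near $u'$. Letting $c_1$ tend to $c$, we find
\[
\cD_u=\cD_{u'}\quad\text{in }\p(V_c).
\]
If $y'$ were not good, the proposition would give a curve of degree $1$ in $U_{y'}$ through $u'$ with tangent direction outside $\cD_{u'}$. Lemma~\ref{lemma_planes} would turn it into a line of $U_y\cong\Sigma$ through $u$ with tangent direction outside $\cD_u$. This contradicts the definition of $\cD_u$, and proves the claim.

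Now let $y\in Y_b\cap Y^{\gd}$. Choose a germ of a curve in $Y$ through $y$ whose general point lies over $B^{\gd}$. Let $Z_0\subset Y_b$ be the support of the flat limit of the good fibers along this curve. It contains $y$ and has pure dimension $\dim Z$. Since $H$ is proper over $B$, chains of lines of bounded length specialize to chains of members of $H$. So any two points of $Z_0$ are joined by such a chain, and $Z_0\subset Y^{\gd}$ by the claim.

The manifold $Y_b\cap Y^{\sm}$ also has pure dimension $\dim Z$. Hence $Z_0$ is open and closed in the connected space $Y_b$, and $Y_b=Z_0\subset Y^{\gd}$. In particular $f$ is smooth along $Y_b$. Being a smooth polarized deformation of $Z$, the variety $Y_b$ is Fano with Picard number $1$.

All members of $H$ over $b$ are free, and their evaluation morphism to $Y_b$ is smooth with fibers $\Sigma$. They therefore form an unsplit covering family on $Y_b$ to which Theorem~\ref{thm_OSW} applies. So $Y_b$ is rational homogeneous. It is then locally rigid, and isomorphic to the nearby fibers.
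\end{proof}

\begin{rem}
The exclusion of $G_2/P_2$ enters only through \eqref{eq_drop}. There $\Sigma$ is a twisted cubic, and its degree can drop from $3$ to $2$ without creating a line through $u'$.
\end{rem}

\section{Homogeneous fiber bundles}\label{sec_proof}

Let $Z$, $X$ and $H$ be as in the Main Theorem, with universal family $p:U\to H$ and evaluation $\eta:U\to X$. Since $X$ is smooth, Lemma~\ref{lemma_neron}, with $B$ a point, shows that $\eta$ is a N\'eron fibration. Its general fiber is $(Z,\o_Z(1))$. Let $X^{\gd}$ be its good locus.

\begin{prop}\label{prop_saturated}
Every member of $H$ which meets $X^{\gd}$ is contained in $X^{\gd}$.
\end{prop}

\begin{proof}
Let $u_0,u_1$ be points of one fiber of $p$, with $\eta(u_0)\in X^{\gd}$. The curve $p(u_0)$ is free by Lemma~\ref{lemma_neron}, so $u_1\in U^{\sm}$. Let $H'$ be the unsplit covering family on $U/X$ containing the lines in the good fibers of $\eta$. Denote its evaluation by $\eta':U'\to U$ and the polarization of $\eta'$ by $\psi'$. By Theorem~\ref{thm_limit}, applied to the fibration $\eta$, it suffices to show that $u_1$ is good for $\eta'$.

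Since $p$ is a $\p^1$-bundle, there are a ball $W\subset U^{\sm}$ around $u_1$ and a holomorphic map
\[
r:W\to\eta^{-1}(X^{\gd}),\qquad p\circ r=p,\qquad r(u_1)=u_0.
\]
Every $r(w)$ is good for $\eta'$. After shrinking $W$, we may identify the pullback of $U'\to U$ by $r$ with $\Sigma\times W$. A point $(s,w)$ of this product is a line through $r(w)$ in a fiber of $\eta$. Lemma~\ref{lemma_planes} associates to it a curve of degree $1$ through $w$ in a fiber of $\eta$, depending holomorphically on $(s,w)$.

Put $W^\circ=W\cap\eta^{-1}(X^{\gd})$. A line on $Z$ through a given point is determined by its tangent direction. For $w\in W^\circ$, Lemma~\ref{lemma_planes} preserves these directions and can also be applied from $w$ to $r(w)$. Our construction is therefore a bijection between the lines through $r(w)$ and those through $w$, and it defines an isomorphism
\[
\varphi:\Sigma\times W^\circ\longrightarrow\eta'^{-1}(W^\circ).
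\]
The curves are defined for all $w\in W$, so $\varphi$ extends holomorphically to $\Sigma\times W$ by \eqref{eq_finite}. The class of $\varphi^*\psi'$ on $\Sigma\times\{w\}$ is independent of $w$, hence always ample. Thus $\varphi$ is finite and bimeromorphic onto the normal space $\eta'^{-1}(W)$. It is an isomorphism, and $u_1$ is good for $\eta'$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \cite[IV.4.16]{Kol} there is a proper morphism $\pi:X^\circ\to Y^\circ$, defined on a dense open subset of $X$, whose fibers are the equivalence classes for connection by chains of members of $H$. Since $H_x$ is irreducible, a general fiber $F$ is a Fano manifold of Picard number $1$ \cite[Proposition 2.3]{ADK}.

Such a fiber meets $X^{\gd}$, so $F\subset X^{\gd}$ by Proposition~\ref{prop_saturated}. The members of $H$ meeting $F$ lie in $F$. They are free in $X$, so their deformations in $F$ belong to $H$ again. They thus form an unsplit covering family $H_F$ on $F$, whose evaluation morphism $\eta^{-1}(F)\to F$ is smooth with fibers $Z$. By Theorem~\ref{thm_OSW}, $F$ is a rational homogeneous space $S$.

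A Borel subgroup of $\operatorname{Aut}^\circ(S)$ has a fixed point in the proper variety $H_F$. The only irreducible curve on $S$ stable under this subgroup is the Schubert line. Hence $H_F$ is the family of lines, and $(Z,\o_Z(1))$ is the polarized variety of lines through a point of $S$.

If $S$ is not of long root type, this variety of lines either has Picard number $2$ or is a smooth hyperplane section of $D_5/P_5$, which is not homogeneous \cite{LM}. So $S$ is attached to a long simple root. By the description in \ref{say_lines}, this root has exactly one neighbor in the Dynkin diagram, and the neighbor is long. The marked diagram of $Z$ is obtained by deleting the root and marking its neighbor. Running through the diagrams gives the table, in which $Z$ determines $S$.

Finally, $S$ is locally rigid, so $\pi$ becomes a fiber bundle after shrinking $Y^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_adjoint}]
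In types $B_n$ ($n\ge3$), $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$ and $F_4$, the adjoint variety is of long root type, minimally embedded, and not Hermitian symmetric. The Main Theorem rules it out. In type $C_n$ ($n\ge1$) it is the quadratic Veronese image of $\p^{2n-1}$, which is the variety of lines through a point of $\LG(2n,4n)$. Types $A_n$ ($n\ge2$) and $G_2$ are realized by the examples in Remarks~\ref{rems_intro}.
\end{proof}

\begin{thebibliography}{OSW16}

\bibitem[Ara06]{Ara06} C.~Araujo, \emph{Rational curves of minimal degree and characterizations of projective spaces}, Math. Ann. \textbf{335} (2006).

\bibitem[Ara09]{Ara09} C.~Araujo, \emph{Identifying quadric bundle structures on complex projective varieties}, Geom. Dedicata \textbf{139} (2009).

\bibitem[AC12]{AC} C.~Araujo and A.-M.~Castravet, \emph{Polarized minimal families of rational curves and higher Fano manifolds}, Amer. J. Math. \textbf{134} (2012).

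\bibitem[ADK08]{ADK} C.~Araujo, S.~Druel and S.~Kov\'acs, \emph{Cohomological characterizations of projective spaces and hyperquadrics}, Invent. Math. \textbf{174} (2008).

\bibitem[BFM20]{BFM} C.~Bai, B.~Fu and L.~Manivel, \emph{On Fano complete intersections in rational homogeneous varieties}, Math. Z. \textbf{295} (2020).

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bot57]{Bot} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957).

\bibitem[HH08]{HH} J.~Hong and J.-M.~Hwang, \emph{Characterization of the rational homogeneous space associated to a long simple root by its variety of minimal rational tangents}, Algebraic geometry in East Asia, Hanoi 2005, Adv. Stud. Pure Math. \textbf{50}, 2008.

\bibitem[Hwa26]{Hwa} J.-M.~Hwang, \emph{Geometry of neighborhoods of minimal rational curves}, arXiv:2605.24303.

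\bibitem[HL22]{HL22} J.-M.~Hwang and Q.~Li, \emph{Minimal rational curves and $1$-flat irreducible geometric structures}, J. Geom. Anal. \textbf{32} (2022).

\bibitem[HL24]{HL24} J.-M.~Hwang and Q.~Li, \emph{Characteristic conic connections and torsion-free principal connections}, J. Math. Pures Appl. (2024).

\bibitem[HM02]{HM02} J.-M.~Hwang and N.~Mok, \emph{Deformation rigidity of the rational homogeneous space associated to a long simple root}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\bibitem[HM04]{HM04} J.-M.~Hwang and N.~Mok, \emph{Birationality of the tangent map for minimal rational curves}, Asian J. Math. \textbf{8} (2004).

\bibitem[Keb02]{Keb} S.~Kebekus, \emph{Families of singular rational curves}, J. Algebraic Geom. \textbf{11} (2002).

\bibitem[Kol96]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LM03]{LM} J.~M.~Landsberg and L.~Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. \textbf{78} (2003).

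\bibitem[Liu26]{Liu} Y.~Liu, \emph{On isotrivial cone structures of highest weight type}, arXiv:2607.29140.

\bibitem[Mok08]{Mok} N.~Mok, \emph{Recognizing certain rational homogeneous manifolds of Picard number $1$ from their varieties of minimal rational tangents}, Third International Congress of Chinese Mathematicians, AMS/IP Stud. Adv. Math. \textbf{42}, 2008.

\bibitem[OSW16]{OSW} G.~Occhetta, L.~E.~Sol\'a Conde and J.~A.~Wi\'sniewski, \emph{Flag bundles on Fano manifolds}, J. Math. Pures Appl. \textbf{106} (2016).

\bibitem[Ruz11]{Ruz} A.~Ruzzi, \emph{Smooth projective symmetric varieties with Picard number one}, Internat. J. Math. \textbf{22} (2011).

\end{thebibliography}

\end{document}
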